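\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\closure{\operatorname{cl}}
\newcommand\aut{\operatorname{Aut}}
\newcommand\id{\operatorname{Id}}
\newcommand\dotprod[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Gauge-reversing maps and symmetric cones]
{A short proof that cones with a gauge-reversing map are symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Walsh's theorem that the symmetric cones are exactly
the finite-dimensional cones having a gauge-reversing map. Using only the order,
we show that for any such map $\phi$ and any two points $x$ and $y$, some linear
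automorphism of the cone sends $x$ to $\phi(y)$ and $y$ to $\phi(x)$.
Homogeneity and self-duality each follow from this in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a real vector space of finite dimension, and let $C\subset V$ be an
open convex cone that is \emph{proper}, meaning that its closure $\closure C$
contains no line. We order $V$ by writing $x\le y$ when $y-x\in\closure C$.
The \emph{gauge} of $C$ is the function
\begin{align*}
M(x,y):=\inf\{\lambda>0 \mid x\le\lambda y\},
\qquad\text{for $x\in\closure C$ and $y\in C$}.
\end{align*}
A map $\phi\colon C\to C'$ to a second such cone is \emph{gauge-reversing} if
$M(\phi(x),\phi(y))=M(y,x)$ for all $x,y\in C$. The model is inversion on the
positive definite matrices. The cone $C$ is \emph{homogeneous} if the group
$\aut(C)$ of its linear automorphisms is transitive on it, \emph{self-dual} if
some inner product identifies it with its open dual, and \emph{symmetric} if
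it is both.

Our purpose is to give a simple proof of the following two results of
Walsh~\cite{walsh}. The first is the basis of his determination of the isometry
groups of Hilbert geometries, and the second answers a question of Noll and
Sch\"affer~\cite{noll_schaffer}.

\begin{theorem}
\label{thm:symmetric}
A finite-dimensional proper open convex cone $C$ is symmetric if and only if
there is a gauge-reversing map from $C$ to itself.
\end{theorem}

\begin{corollary}
\label{cor:two_cones}
Two finite-dimensional proper open convex cones related by a gauge-reversing
bijection are linearly isomorphic.
\end{corollary}

We derive both from a statement about pairs of points.

\begin{theorem}
\label{thm:exchange}
Let $\phi\colon C\to C'$ be a gauge-reversing bijection between
finite-dimensional proper open convex cones, and let $x,y\in C$. Then, there is
a linear isomorphism $G$ taking $C$ onto $C'$ such that
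\begin{align*}
Gx=\phi(y) \qquad\text{and}\qquad Gy=\phi(x).
\end{align*}
\end{theorem}

Walsh's proof of Theorem~\ref{thm:symmetric} gets homogeneity from Rademacher's
theorem, the linearity of gauge-preserving maps~\cite{rothaus,noll_schaffer},
and the unique geodesics of the Hilbert metric. For self-duality, he builds a
bilinear form from the horofunction boundaries of the Funk and reverse-Funk
metrics, and shows by a further argument that it is positive definite.
This approach was carried over to strictly convex cones in infinite dimension by
Lemmens, Roelands, and van Imhoff~\cite{spin}, and to reflexive order unit spaces
by Lemmens, Roelands, and Wortel~\cite{lrw}.

A different proof is contained in the work of Roelands and Tiersma~\cite{rt},
who treat all complete order unit spaces. They extend $\phi$ to cones of
semicontinuous affine functions, prove that it is differentiable and satisfies
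Hua's identity, show that the inverse of its derivative is a quadratic
polynomial, and verify the axioms of a Jordan algebra. In finite dimension,
symmetry of the cone then comes from the theory of Euclidean Jordan algebras.

The proof below is confined to finite dimension, and needs none of this
machinery. It constructs neither a Jordan product nor a new bilinear form, and
Theorem~\ref{thm:exchange} is proved without taking a derivative.
Everything comes from the equation
\begin{align}
\label{eqn:main}
\phi(m+x)+\phi(m+y)=\phi(m).
\end{align}
For fixed $m$, it makes $\phi(y)$ a linear function of $x$. For fixed $x$ and
$y$, it can be solved for $m$ by monotone iteration. Since it is symmetric in
$x$ and $y$, Theorem~\ref{thm:exchange} follows. That theorem then forces $\phi$
to agree with Vinberg's $*$-map up to a linear isomorphism, and the cone is
self-dual for the Hessian of the logarithm of its characteristic function.

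Several of the ingredients are known. The linearity just mentioned
(Lemma~\ref{lem:linear}) is a form of the Hua identity of Roelands and
Tiersma~\cite[Theorem~1.3]{rt}, which is the closest earlier result and which
suggested~\eqref{eqn:main}. We prove it directly by following extreme rays, a
method familiar from the study of order
isomorphisms~\cite{rothaus,noll_schaffer} and applied to gauge-reversing maps
in~\cite{lrw}. For positive definite matrices, the solution $m$
of~\eqref{eqn:main} is the geometric mean of $x$ and $y$; see~\cite{amt} for
fixed-point equations of this kind. The conclusion of
Theorem~\ref{thm:exchange} has the form of Selberg's axiom for weakly symmetric
spaces~\cite{selberg}, and we use it in the manner of Gelfand and Selberg, to
interchange the arguments of an invariant function of two points. The link
between self-duality and order reversal by the $*$-map was found, for homogeneous
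cones, by Kai~\cite{kai}. What is new here, as far as we know, is to obtain
Theorem~\ref{thm:exchange} directly from the order and to deduce the rest from it.

Section~\ref{sec:preliminaries} collects the facts we need, all of which hold for
arbitrary proper cones. Theorem~\ref{thm:exchange},
Corollary~\ref{cor:two_cones}, and homogeneity are proved in
Section~\ref{sec:homogeneity}. In Section~\ref{sec:self_duality}, we prove
self-duality and complete the proof of Theorem~\ref{thm:symmetric}.

\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $C\subset V$ and $C'\subset V'$ are proper open convex cones in
finite-dimensional spaces. The same symbols are used for the order and the gauge
of every cone.

\subsection{The order and the gauge}

We write $x\ll y$ when $y-x\in C$, and $[x,y]$ for the order interval
$\{z \mid x\le z\le y\}$. Order intervals are compact, and $[x,y]\subset C$
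whenever $x\in C$. For each $x\in C$, the intervals $[x/\lambda,\lambda x]$ with
$\lambda>1$ form a base of neighbourhoods of $x$. A map is \emph{isotone} if it
preserves $\le$, \emph{antitone} if it reverses $\le$, and
\emph{anti-homogeneous} if it is homogeneous of degree $-1$.

An \emph{extremal generator} of $C$ is a non-zero $p\in\closure C$ such that
$[0,p]=\{tp \mid 0\le t\le1\}$. By Minkowski's theorem, applied to a compact
cross-section of $\closure C$, each point of $C$ is a finite sum of extremal
generators.

Let $x\in\closure C\setminus\{0\}$ and $y\in C$. Then $M(x,y)>0$, and
$x\le\lambda y$ holds exactly when $\lambda\ge M(x,y)$. Moreover, $x\ll y$ holds
exactly when $M(x,y)<1$. So, a map $\phi\colon C\to C'$ is gauge-reversing if and
only if
\begin{align}
\label{eqn:reverse}
x\le\lambda y \iff \phi(y)\le\lambda\phi(x),
\qquad\text{for all $x,y\in C$ and $\lambda>0$}.
\end{align}
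Such a map is therefore injective, anti-homogeneous, and antitone, and it
reverses $\ll$. It is continuous because it sends $[x/\lambda,\lambda x]$ into
$[\phi(x)/\lambda,\lambda\phi(x)]$. If it is bijective, its inverse is
gauge-reversing too. Conversely, an anti-homogeneous bijection that is antitone
and has an antitone inverse satisfies~\eqref{eqn:reverse}.

The next lemma serves only to remove the hypothesis of surjectivity. The argument
is the one in~\cite{walsh}.

\begin{lemma}
\label{lem:onto}
Every gauge-reversing map $\phi\colon C\to C$ is bijective.
\end{lemma}

\begin{proof}
As $\phi$ is a continuous injection, $\phi(C)$ is open by invariance of domain.
Suppose that $\phi(x_k)\to y\in C$, and fix $b\in C$. For some $\lambda$, all the
$\phi(x_k)$ lie in $[\phi(b)/\lambda,\lambda\phi(b)]$. By~\eqref{eqn:reverse},
all the $x_k$ lie in the compact subset $[b/\lambda,\lambda b]$ of $C$, and so
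$y\in\phi(C)$. Thus $\phi(C)$ is also closed in the connected set $C$.
\end{proof}

\subsection{The $*$-map}

The \emph{open dual} of $C$ is the proper open convex cone
\begin{align*}
C^\star:=\{\xi\in V^* \mid
   \text{$\dotprod{\xi}{x}>0$ for all $x\in\closure C\setminus\{0\}$}\}.
\end{align*}
For $x\in C$, put
\begin{align*}
f(x):=\log\int_{C^\star}e^{-\dotprod{\xi}{x}}\,\mathrm{d}\xi,
\qquad x^*:=-Df(x)\in V^*,
\qquad H_x:=D^2f(x)\colon V\to V^*.
\end{align*}
The integral is the \emph{characteristic function} of $C$, and $x\mapsto x^*$ is
Vinberg's \emph{$*$-map}. We use the following textbook
facts; see~\cite{vinberg} or~\cite[Section~I.3]{faraut_koranyi}.

\begin{proposition}
\label{prop:star}
For every proper open convex cone $C$:
\begin{enumerate}
\item
\label{item:convex}
$f$ is smooth and tends to $+\infty$ at the boundary of $C$, and each $H_x$ is
symmetric and positive definite;
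\item
\label{item:diffeo}
the $*$-map is an anti-homogeneous diffeomorphism from $C$ onto $C^\star$, with
derivative $-H_x$ at $x$;
\item
\label{item:invariant}
if $G$ is a linear isomorphism taking $C$ onto $C'$, then
$\dotprod{(Gy)^*}{Gx}=\dotprod{y^*}{x}$ for all $x\in V$ and $y\in C$.
\end{enumerate}
\end{proposition}

We recall why these hold. Differentiating under the integral shows that $x^*$
and $H_x$ are the mean and covariance of the probability density on $C^\star$
proportional to $e^{-\dotprod{\xi}{x}}$. The behaviour at the boundary comes
from Fatou's lemma. By a change of variables, $G$ matches the functions $f$ of
the two cones up to an additive constant, which gives~(\ref{item:invariant}).
Likewise, $f(\lambda x)=f(x)-\dim V\cdot\log\lambda$. So, for $\xi\in C^\star$,
the strictly convex function $f+\xi$ has compact sublevel sets, and hence exactly
one critical point. With the inverse function theorem, this
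gives~(\ref{item:diffeo}).

\section{Homogeneity}
\label{sec:homogeneity}

In this section, $\phi\colon C\to C'$ is a gauge-reversing bijection, with
inverse $\psi$.

If $p$ is an extremal generator, then $[x,x+p]$ is a line segment, which we call
an \emph{extreme segment}. A bijection between two line segments is
\emph{projective} if it is given, in affine parameters, by a fractional linear
function. A composition of projective bijections is projective.
The first half of the following proof is as in~\cite[Section~2]{lrw}.

\begin{lemma}
\label{lem:segments}
The map $\phi$ takes each extreme segment in $C$ projectively onto an extreme
segment in $C'$.
\end{lemma}

\begin{proof}
Let $x\in C$, let $p$ be an extremal generator, and put $y:=\phi(x)$ and
$q:=y-\phi(x+p)$. The totally ordered interval $[x,x+p]$ is mapped onto
$[y-q,y]$, so $[0,q]$ is totally ordered. Given $w\in[0,q]$, the closed sets
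$\{s\mid sq\le w\}$ and $\{s\mid w\le sq\}$ therefore cover the interval
$0\le s\le1$. The first contains $0$ and the second contains $1$, so they meet,
and $w=sq$ for some $s$. Hence $q$ is an extremal generator.

For $0\le t\le1$, we may now write $\phi(x+tp)=y-sq$. Computing the gauges from
their definition, we get
\begin{align*}
1+tM(p,x)=M(x+tp,x)=M(y,y-sq)=\frac{1}{1-sM(q,y)}.
\end{align*}
So, $s$ is a fractional linear function of $t$.
\end{proof}

Fix $m\in C$. The map $x\mapsto\phi(m+x)$ is a bijection from $C$ onto the set
$\{w\mid 0\ll w\ll\phi(m)\}$, and both it and its inverse are antitone. On this
set, $w\mapsto\phi(m)-w$ is an antitone involution. Transporting the latter to
$C$, we obtain an antitone involution $R_m\colon C\to C$, namely
\begin{align*}
R_m(x):=\psi\big(\phi(m)-\phi(m+x)\big)-m.
\end{align*}
Thus, $R_m(x)=y$ if and only if~\eqref{eqn:main} holds. For example, when $\phi$
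is matrix inversion, $R_m(x)=mx^{-1}m$.

\begin{lemma}
\label{lem:linear}
For each $m\in C$, the map $G:=\phi\circ R_m$ is the restriction of a linear
isomorphism taking $C$ onto $C'$.
\end{lemma}

\begin{proof}
The map $G\colon C\to C'$ is a continuous bijection, and both it and its inverse
are isotone. By anti-homogeneity, \eqref{eqn:main} holds for $x=\lambda m$ and
$y=m/\lambda$. So,
\begin{align}
\label{eqn:ray}
G(\lambda m)=\lambda\phi(m),\qquad\text{for all $\lambda>0$}.
\end{align}

Let $x\in C$ and let $p$ be an extremal generator. We first show that
$t\mapsto G(x+tp)$ is affine on $t\ge0$. Since $G$ is composed of $\phi$, $\psi$,
translations, and a point reflection, Lemma~\ref{lem:segments} shows that it
takes each segment $[x,x+Tp]$, $T>0$, projectively onto an extreme segment with
lower endpoint $G(x)$. These segments are nested, and a fractional linear
function is determined by three values. Hence, for some extremal generator $q$
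of $C'$ and some $\beta\in\R$,
\begin{align*}
G(x+tp)=G(x)+\frac{t}{1+\beta t}\,q,\qquad\text{for all $t\ge0$}.
\end{align*}
There is no pole in $t\ge0$, so $\beta\ge0$. If $\beta$ were positive, we would
have $x+tp\le G^{-1}\big(G(x)+q/\beta\big)$ for all $t\ge0$, which is impossible
because order intervals are bounded. So $\beta=0$, as required.

Next, we show that $\Delta_p(x):=G(x+p)-G(x)$ does not depend on $x$. Choose
$\lambda$ with $p\le\lambda m$. Given $x\in C$, choose $\kappa$ with
$x\le\kappa m$. By the previous paragraph and~\eqref{eqn:ray},
\begin{align*}
0\le t\Delta_p(x)=G(x+tp)-G(x)\le(\kappa+t\lambda)\phi(m),
\qquad\text{for all $t\ge0$}.
\end{align*}
Letting $t\to\infty$, we see that $\Delta_p$ takes all its values in the bounded
set $[0,\lambda\phi(m)]$. For any extremal generator $p'$, the function
$s\mapsto\Delta_p(x+sp')$ on $s\ge0$ is a difference of two affine functions.
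Being bounded, it is constant. Since every point of $C$ is a sum of extremal
generators, $\Delta_p(x)=\Delta_p(x+y)=\Delta_p(y)$ for all $x,y\in C$.

Finally, let $z\in C$. Writing $z$ as a sum of extremal generators, we deduce
that $G(x+z)-G(x)$ does not depend on $x$. Taking $x=\epsilon m$ with
$\epsilon\to0$ and using~\eqref{eqn:ray}, we find that its value is $G(z)$.
So $G$ is additive and continuous on $C$, and therefore extends to a linear map
on $V=C-C$. The extension is invertible, since it is a bijection between the open
sets $C$ and $C'$.
\end{proof}

\begin{lemma}
\label{lem:mean}
For all $x,y\in C$, equation~\eqref{eqn:main} has a solution $m\in C$.
\end{lemma}

\begin{proof}
We seek a fixed point of the continuous isotone map
\begin{align*}
\Theta\colon C\to C,\qquad \Theta(m):=\psi\big(\phi(m+x)+\phi(m+y)\big).
\end{align*}
Choose $u,v\in C$ such that $x,y\in[u,v]$. We have
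$\phi(u+x)+\phi(u+y)\le2\phi(2u)=\phi(u)$, and so $\Theta(u)\ge u$. In the same
way, $\Theta(v)\le v$. The iterates $\Theta^k(u)$ therefore increase and remain in
the compact subset $[u,v]$ of $C$. They converge, and their limit is fixed by
$\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange} and
Corollary~\ref{cor:two_cones}]
Take $m$ as in Lemma~\ref{lem:mean}, so that $R_m$ exchanges $x$ and $y$.
The linear isomorphism $G=\phi\circ R_m$ of Lemma~\ref{lem:linear} takes $C$ onto
$C'$, and sends $x$ to $\phi(y)$ and $y$ to $\phi(x)$.
\end{proof}

\begin{lemma}
\label{lem:homogeneous}
The cone $C$ is homogeneous.
\end{lemma}

\begin{proof}
Let $x,y\in C$. Theorem~\ref{thm:exchange}, applied to the pairs $(x,y)$ and
$(y,y)$, gives linear isomorphisms $G_1$ and $G_2$ from $C$ onto $C'$ with
$G_1x=\phi(y)=G_2y$. So, $G_2^{-1}G_1\in\aut(C)$ sends $x$ to $y$.
\end{proof}

\section{Self duality}
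\label{sec:self_duality}

\begin{lemma}
\label{lem:self_dual}
If there is a gauge-reversing bijection $\phi\colon C\to C'$, then $C$ is
self-dual.
\end{lemma}

\begin{proof}
Let $x,y\in C$, and take $G$ as in Theorem~\ref{thm:exchange}.
By Proposition~\ref{prop:star}(\ref{item:invariant}),
\begin{align*}
\dotprod{y^*}{x}=\dotprod{(Gy)^*}{Gx}=\dotprod{\phi(x)^*}{\phi(y)}.
\end{align*}
For fixed $x$, the right-hand side is a linear function of $\phi(y)$. Letting $x$
run through a basis of $V$ contained in $C$, we get a linear map
$\Lambda\colon V'\to V^*$ such that
\begin{align*}
y^*=\Lambda\phi(y),\qquad\text{for all $y\in C$}.
\end{align*}
Since $\phi$ and the $*$-map are bijections, $\Lambda$ is a linear isomorphism
taking $C'$ onto $C^\star$. It follows that the $*$-map $C\to C^\star$ and its
inverse are antitone, because $\phi$ and $\phi^{-1}$ are.

Fix $b\in C$. The derivatives of these two antitone maps, at $b$ and $b^*$
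respectively, are $-H_b$ and $-H_b^{-1}$. Therefore,
\begin{align*}
H_b(\closure C)\subset\closure C^\star
\qquad\text{and}\qquad
H_b^{-1}(\closure C^\star)\subset\closure C.
\end{align*}
So $H_b(C)=C^\star$, which says that $C$ is self-dual for the inner product
$(u,v)\mapsto\dotprod{H_bu}{v}$.
\end{proof}

The remaining implication of Theorem~\ref{thm:symmetric} is well
known~\cite{kai}. For completeness, we include a proof along the standard lines
of~\cite[Chapter~I]{faraut_koranyi}.

\begin{lemma}
\label{lem:converse}
If $C$ is symmetric, then its $*$-map is a gauge-reversing map from $C$ to itself.
\end{lemma}

\begin{proof}
Identify $V^*$ with $V$ using an inner product for which $C^\star=C$. The closed
linear group $\aut(C)$ and its Lie algebra $\mathfrak g$ are then stable under
transposition, and Proposition~\ref{prop:star}(\ref{item:invariant}) reads
\begin{align}
\label{eqn:equivariant}
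(gx)^*=(g^T)^{-1}x^*,\qquad\text{for all $g\in\aut(C)$ and $x\in C$}.
\end{align}
By Proposition~\ref{prop:star}(\ref{item:convex}), the function $f(x)+|x|^2/2$ is
strictly convex with compact sublevel sets. Its unique critical point $b$ is the
unique fixed point of the $*$-map. So, by~\eqref{eqn:equivariant}, every
orthogonal element of $\aut(C)$ fixes $b$. Applying this to $\exp t(X-X^T)$, we
get $Xb=X^Tb$ for all $X\in\mathfrak g$. Now put $g=\exp tX$ and $x=b$
in~\eqref{eqn:equivariant}, and differentiate at $t=0$, to obtain
$H_bXb=X^Tb=Xb$. Transitivity gives $\mathfrak gb=V$, and so $H_b=\id$.

Differentiating~\eqref{eqn:equivariant} in $x$ at $b$ now yields
$H_{gb}=(gg^T)^{-1}\in\aut(C)$. Thus, the derivatives of the $*$-map and of its
inverse lie in $-\aut(C)$ at every point. Integrating along line segments shows
that both maps are antitone. As the $*$-map is also anti-homogeneous, it is
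gauge-reversing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
A gauge-reversing map from $C$ to itself is bijective by Lemma~\ref{lem:onto}.
If one exists, then $C$ is homogeneous by Lemma~\ref{lem:homogeneous} and
self-dual by Lemma~\ref{lem:self_dual}. The converse is
Lemma~\ref{lem:converse}.
\end{proof}

\end{document}
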